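\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\renewcommand{\v}{\mathfrak v}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\w}{\mathfrak w}
\newcommand{\Cz}{\mathfrak C_0}
\newcommand{\ii}{\mathrm i}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Minimal polynomials of left-invariant metrics]{Minimal Polynomials of Left-Invariant Metrics on Generalized Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

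\begin{document}

\begin{abstract}
Jentsch computed the minimal polynomial of the canonical metric of a generalized Heisenberg group. We determine all left-invariant metrics that make such a group a $\Cz$-space, and we compute the minimal polynomial and its exact degree for each of them.
\end{abstract}
\maketitle

\section{Preliminaries}

Let $(N,g)$ be a Lie group with a left-invariant Riemannian metric and Lie algebra $\n$. For $X\in\n$ put $R^j(X)=(\nabla^j_{X,\dots,X}\mathrm R)(\,\cdot\,,X)X$, so that $R(X)=R^0(X)$ is the Jacobi operator. Consider a polynomial $\sum_{i=0}^k a_i\lambda^{k-i}$, where $a_0=1$ and $a_i$ is a homogeneous polynomial of degree $i$ on $\n$. It is \emph{admissible} if $\sum a_iR^{k-i}=0$. It is the \emph{minimal polynomial} $P_{\min}$ if, in addition, $R^0(X),\dots,R^{k-1}(X)$ are linearly independent for generic $X$.

\subsection{Homogeneous $\Cz$-spaces}
One calls $(N,g)$ a \emph{$\Cz$-space} if along each geodesic the Jacobi operator satisfies $R'=[C,R]$ for a parallel skew-symmetric field $C$. A symmetric tensor is \emph{Killing} if its value on the velocity of each geodesic is constant.

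\begin{theorem}[{\cite{J1}, \cite[Sections 1.1 and 1.3]{J2}}]\label{th:exist}
A homogeneous $\Cz$-space has a minimal polynomial, and its coefficients are Killing tensors. For generic $X$, the specialization $P_{\min}(X)$ is the minimal annihilating polynomial of $R(X)$ under $\operatorname{ad}C$.
\end{theorem}

\subsection{Generalized Heisenberg groups}
Let $(\z,\ip{\cdot}{\cdot})$ be a Euclidean space of dimension $n\ge1$, and let $\v\neq0$ be an orthogonal Clifford module over $\z$. We call $(n,\dim\v)$ the \emph{type} of $\v$. The rule $\ip{[U,V]}{W}=\ip{W\bullet U}{V}$ makes $\z\oplus\v$ the Lie algebra of a generalized Heisenberg group, and the given scalar products define its canonical metric \cite{BTV}.

Fix a unit vector $e\in\z$ and put $\h=e^\perp\subset\z$. For a unit vector $S\in\v$ define $K(S)\in\mathfrak{so}(\h)$ by $\ip{K(S)W}{W'}=\ip{W\bullet e\bullet S}{W'\bullet S}$. We use the following classification, due to Jentsch.

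\begin{theorem}[{\cite[Theorem 2.2, Sections 4--6]{J2}}]\label{th:K}
For generic $S$, the eigenvalues of $\ii K(S)$ have these properties.
\begin{enumerate}
\item They lie in $[-1,1]$, and those different from $0,\pm1$ are nonconstant functions of $S$. The eigenvalue $0$ occurs exactly when $n$ is even.
\item The multiplicity $\mu(\v)$ of the eigenvalue $1$ is $3$ for type $(7,8)$ and $2$ for type $(6,8)$. It is $1$ for type $(5,8)$ and for isotypic modules with $n=3$ or of type $(7,16)$. Otherwise it is $0$.
\item All eigenvalues are simple, except for one pair $\pm\kappa\ne0$ in the following cases. Its multiplicity is $2$ for the types $(6,8)$, $(7,16)$, $(9,32)$, and $3$ for the types $(7,8)$, $(8,16)$.
\end{enumerate}
\end{theorem}

From this, the main theorem of \cite{J2} derives $P_{\min}$ for the canonical metric. For $n\geq10$ its degree is $3n$ if $n$ is odd and $3n+1$ if $n$ is even. Our aim is to remove the restriction to the canonical metric.

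\begin{definition}
Let $\v=\v_1\oplus\dots\oplus\v_r$ be an orthogonal sum of nonzero submodules, let $0<c_1<\dots<c_r$, and let $G$ be a positive definite symmetric operator on $\z$. Put $J_W=c_aW\bullet$ on $\v_a$. Define a scalar product and a bracket on $\n=\z\oplus\v$, with center $\z$, by
\[
g=\ip{G\,\cdot}{\cdot}\oplus\ip{\cdot}{\cdot},\qquad g([U,V],W)=g(J_WU,V).
\]
We call $g$ a \emph{Clifford metric}. After rescaling the scalar product of $\z$, we always assume that $1$ is an eigenvalue of $G$ of largest multiplicity. We put $\rho=\operatorname{rank}(G-1)$.
\end{definition}

The map $W\mapsto GW$, $V_a\mapsto\sqrt{c_a}\,V_a$ identifies $\n$ with the generalized Heisenberg algebra of $(\z,\v)$. The case $(\rho,r)=(0,1)$ is the canonical metric up to scale. For $r=1$ one obtains Lauret's modified H-type groups, whose symmetric-like properties are studied in \cite{L}. General $r$ occurs in work on conjugate points \cite{JLP} and in sub-Riemannian geometry \cite{BR}.

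\section{The main result}

We first decide which metrics are covered by Theorem~\ref{th:exist}.

\begin{theorem}\label{th:main1}
For an arbitrary left-invariant Riemannian metric $g$ on a generalized Heisenberg group $N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(N,g)$ is a $\Cz$-space.
\item[(b)] The Jacobi operator has constant eigenvalues along each geodesic.
\item[(c)] There is an admissible polynomial whose coefficients are Killing tensors.
\item[(d)] The Ricci tensor is Killing.
\item[(e)] Up to an isometric isomorphism, $g$ is a Clifford metric.
\end{enumerate}
\end{theorem}

Now let $g$ be a Clifford metric and let $X=Z+V_1+\dots+V_r$ be generic. Put
\[
z=\|Z\|,\quad e=Z/z,\quad t_a=c_a^2\|V_a\|^2,\quad K_a=K(V_a/\|V_a\|),\quad \mu_a=\mu(\v_a),
\]
where norms refer to $\ip{\cdot}{\cdot}$. Let $\pi$ be the orthogonal projection of $\z$ onto $\h$, and set $K_ae=0$. Define
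\begin{align}
F(x)&=xG-\sum_{a=1}^r t_a\Bigl(\frac{x(1-\pi)}{x^2-c_a^2z^2}+\frac{x\pi-3\ii c_azK_a}{x^2-9c_a^2z^2}\Bigr),\label{eq:F}\\
\chi(x)&=\frac{\det F(x)}{x\det G}\prod_{a=1}^r(x^2-c_a^2z^2)(x^2-9c_a^2z^2)^{n-1-\mu_a}.\notag
\end{align}
We shall see that $\chi$ is a monic polynomial with real roots, of degree
\[
d=(2r+1)n-1-2(\mu_1+\dots+\mu_r).
\]
Let $\Omega=-\Omega$ be its set of roots. For $\Delta\subset\bbR$ write $D(\Delta)=\{x-y\mid x,y\in\Delta\}$ and $2\Delta=\{2x\mid x\in\Delta\}$.

If $\rho=0$, then $F$ preserves $\bbC e$ and $\h_\bbC$. Accordingly $\Omega=\Omega_e\cup\Omega_\h$, where $\Omega_e$ consists of the $2r$ nonzero solutions of $F(x)e=0$. In this case let $\Omega'$ be the set of $x\in\Omega_\h$ at which
\[
\phi_0(x)=x-\sum_a\frac{t_ax}{x^2-9c_a^2z^2}
\]
does not vanish.

\begin{theorem}\label{th:main2}
Let $g$ be a Clifford metric with $(\rho,r)\neq(0,1)$. For generic $X$,
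\begin{equation}\label{eq:P}
P_{\min}(X)=\prod_{\omega\in\cF}\Bigl(\lambda-\frac{\ii\omega}2\Bigr),
\end{equation}
where the set $\cF$ and the degree $k=|\cF|$ are as follows.

\smallskip\noindent
\textup{(1)} Suppose $\rho\ge1$. Then
\[
\cF=D(\Omega),\qquad k=1+\lfloor d^2/2\rfloor,
\]
except in the cases below.
\[
\begin{array}{l|c|c|c}
\text{type of }\v& r&\rho&k\\\hline
(6,8)&1&1&43\\
(7,8)&1&1,\ 2&21,\ 53\\
(7,16),\text{ isotypic}&1&1&79\\
(7,16),\text{ not isotypic}&1&1&105\\
(8,16)&1&1,\ 2&67,\ 151\\
(9,32)&1&1&207\\
(7,16)&2&1&237
\end{array}
\]
In these cases let $\Omega_f$ be the set of multiple roots that $\chi$ has when $G$ is replaced by $1$. If $r=2$, then $\cF=D(\Omega)\setminus2\Omega_f$. If $r=1$, then $\cF=D(\Omega\setminus\Omega_f)\cup D(\Omega_\kappa)$, where $\Omega_\kappa$ is the zero set of $x-t_1(x+3c_1z\kappa)/(x^2-9c_1^2z^2)$.

\smallskip\noindent
\textup{(2)} Suppose $\rho=0$ and $r\ge2$. Then $\cF=D(\Omega_e)\cup(D(\Omega_\h)\setminus2\Omega')$ and, with $\ell=d-2r$,
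\[
k=\begin{cases}1+2r^2+\frac12\ell(\ell-2)&\text{if $n$ is odd},\\[2pt]
1+2r(r+1)+\frac12(\ell-1)^2&\text{if $n$ is even},\end{cases}
\]
except in the cases below.
\begin{itemize}
\item If $n=3$ or $\v$ has type $(7,24)$, the $K_a$ commute with an orthogonal complex structure on $\h$. Let $\Omega_+$ be the roots belonging to one of its eigenspaces. Then $\cF=D(\Omega_e)\cup D(\Omega_+)$ and $k=1+2r^2+\frac14\ell(\ell-2)$.
\item If $\v$ has type $(7,16)$, let $\Omega_+$ be the three roots belonging to a common eigenvector of $K_1,K_2$ in $\h_\bbC$, and let $\Delta$ be the six double roots. Then $\cF=D(\Omega_e)\cup D(\Omega_+)\cup(D(\Delta)\setminus2\Delta)$ and $k=27$.
\item If $\v$ has type $(8,32)$, omit from the general formula for $\cF$ the $100$ differences between a zero of $\psi_1$ and a zero of $\psi_2$, where $\psi_1,\psi_2$ are the factors in \eqref{eq:psi}. Then $k=491$.
\end{itemize}
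\end{theorem}

\subsection{Concluding remarks on Theorem \ref{th:main2}}
Together with \cite{J2}, the theorem covers every left-invariant $\Cz$-metric on every generalized Heisenberg group. The canonical metric turns out to be very special. For $n\ge10$ and $r=1$, any nonscalar $G$ raises the degree from about $3n$ to $1+\lfloor(3n-1)^2/2\rfloor$. The degree depends only on $\rho$ and the modules $\v_a$. There are no further exceptional parameter values, in contrast with the compact families in \cite{J3}.

The concluding remarks of \cite[Section 1]{J1} ask for homogeneous spaces with a minimal polynomial beyond the geodesic orbit spaces and the canonical generalized Heisenberg groups. Clifford metrics with $n\ge8$ and $(\rho,r)\ne(0,1)$ are such spaces. Indeed, a nonsingular geodesic orbit nilmanifold has $n\le7$ \cite{NZ}, and isometric simply connected nilmanifolds have isomorphic metric Lie algebras \cite{W}.

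By Theorem~\ref{th:main1}, a non-Clifford metric has no admissible polynomial with Killing coefficients. We do not decide whether it can have a minimal polynomial with other coefficients.

The proof of Theorem~\ref{th:main2} determines which frequencies of $\operatorname{ad}C$ occur in $R$, a viewpoint also taken in \cite{J3}. The blocks of bounded size used in \cite{J2} are no longer available. We compute the monodromy of the roots of $\chi$ instead.

\section{Geometric properties of left-invariant metrics}

Let $g$ be any left-invariant metric on $N$. Let $\v$ be the orthogonal complement of the center $\z$, and define $J_W\in\mathfrak{so}(\v)$ by $g(J_WU,V)=g([U,V],W)$. For $X=Z+V$ put $J=J_Z$, define $B\colon\z\to\v$ by $BW=J_WV$, and let $B^*$ be its $g$-adjoint. We recall some standard formulas \cite{E}, \cite[Section 3]{J2}. In the left-invariant framing, the geodesic with initial velocity $X$ has velocity $Z+\exp(sJ)V$. For $Y=W+U$,
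\begin{align}
AY:=\nabla_XY&=\tfrac12(B^*U-JU-BW),\label{eq:A}\\
g(R(X)Y,Y)&=-\tfrac34|B^*U|_g^2+g(J_WJV,U)+\tfrac14|BW+JU|_g^2.\label{eq:R}
\end{align}
The Ricci operator preserves $\z$ and $\v$. On $\v$ it equals $\frac12\sum J_{W_i}^2$, for a $g$-orthonormal basis $W_i$ of $\z$.

\begin{lemma}\label{le:C0}
A Clifford metric is a $\Cz$-metric. More precisely, put $\p=\bigoplus_a\operatorname{span}(V_a,JV_a)$ and write $\v=\p\oplus\p^\perp$. Let $\Theta$ be $J$ on $\p$, $-J$ on $\p^\perp$, and $0$ on $\z$. Then one can take $C=A+\Theta$, and $R=-C^2-T$, where
\begin{equation}\label{eq:T}
g(TY,Y)=|B^*U|_g^2+2\|JU_{\p^\perp}\|^2.
\end{equation}
\end{lemma}

This adapts the construction for the canonical metric in \cite[Ch.~3.5]{BTV} and \cite[Appendix B]{J2}.

\begin{proof}
If $\ip WZ=0$, then $J_W$ anticommutes with $J$ and $J_WV\in\p^\perp$. Also $J_ZV\in\p$. Hence $B(s)=\exp(s\Theta)B$ along the geodesic, and $J_WJV=\Theta BW$. Since $\Theta$ commutes with $J$, both $A(s)$ and $R(s)$ arise from their initial values by conjugation with $\exp(s\Theta)$. The covariant derivative of any field of this form is its commutator with $C(s)=A(s)+\Theta$. Thus $C$ is parallel and $R'=[C,R]$. Finally, \eqref{eq:A} and \eqref{eq:R} give
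\[
|CY|_g^2-g(RY,Y)=|B^*U|_g^2+\|\Theta U\|^2-\ip{\Theta U}{JU},
\]
which is \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Lemma~\ref{le:C0} gives (e)$\Rightarrow$(a), and Theorem~\ref{th:exist} gives (a)$\Rightarrow$(c). The implications (a)$\Rightarrow$(b)$\Rightarrow$(d) are immediate.

(c)$\Rightarrow$(d). Let $P$ be admissible with Killing coefficients. Then $P(\varepsilon Z+\exp(sJ_Z)V)$ is independent of $s$ for $\varepsilon\ne0$, hence also for $\varepsilon=0$. For $X=V$ the velocity is constant, so $R^j=(\operatorname{ad}A)^jR$. Suppose $B^*BW=\sigma^2W\neq0$. On $\operatorname{span}(W,BW)$ the operator $A$ has eigenvalues $\pm\ii\sigma/2$, and $R$ has the distinct eigenvalues $\sigma^2/4$ and $-3\sigma^2/4$. Thus $\ii\sigma$ is a root of $P(V)$. The singular values of $B$ along $\exp(sJ_Z)V$ therefore lie in a fixed finite set and are constant. So is $\Ric(V,V)=-\frac12\tr B^*B$, which proves (d).

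(d)$\Rightarrow$(e). By (d), $\Ric|_\v$ commutes with all $J_W$. Let $\w$ be one of its eigenspaces. The H-type structure of $\n$ provides scalar products $\ip\cdot\cdot$ on $\z$ and $g_0$ on $\v$ such that $g(J_W\cdot,\cdot)=g_0(j_W\cdot,\cdot)$ and $j_W^2=-\|W\|^2$. It suffices to prove that $J_W^2=-c^2\|W\|^2$ on $\w$ for a constant $c$.

The space $\w$ is invariant under $J_W^{-1}J_{W'}=j_W^{-1}j_{W'}$. Hence the $g_0$-orthogonal projection $Q$ onto $\w$ commutes with all $j_Wj_{W'}$, and $j_W^{-1}Qj_W$ is independent of $W\neq0$. So the invertible skew operators $Qj_W|_\w$ have square $-\|W\|^2M$, with $M>0$ fixed and commuting with all of them. Passing to $g_0(M^{1/2}\cdot,\cdot)$ on $\w$, we may assume $\w=\v$.

Write $g=g_0(L\cdot,\cdot)$. Then $\tilde J_W=L^{1/2}J_WL^{1/2}$ is $g$-skew with square $-\|W\|^2$. In a $g$-orthonormal eigenbasis of $L$, with eigenvalues $l_\alpha$, put
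\[
m_{\alpha\beta}=m_{\beta\alpha}=\sum_i(J_{W_i})_{\alpha\beta}^2\Big/\sum_i\|W_i\|^2.
\]
Then $\sum_\beta m_{\alpha\beta}l_\alpha l_\beta=1$. Since $\Ric$ is scalar on $\w$, the sum $\sum_\beta m_{\alpha\beta}=c^2$ is independent of $\alpha$. So all row and column sums of $m_{\alpha\beta}(c^2l_\alpha l_\beta-1)$ vanish, and therefore
\[
\sum_{\alpha,\beta}m_{\alpha\beta}\,(c^2l_\alpha l_\beta-1)\log(c^2l_\alpha l_\beta)=0.
\]
Each term is nonnegative. Thus $c^2l_\alpha l_\beta=1$ whenever $m_{\alpha\beta}\ne0$, as in the usual uniqueness argument for matrix scaling. Hence $J_W=c\tilde J_W$.
\end{proof}

\section{The characteristic family and its monodromy}

From now on $g$ is a Clifford metric. By homogeneity we take $z=1$. Put $p_a=3c_a$ and $t=\sum t_a$. We extend scalar products to Hermitian ones and consider the Hermitian operator $H=-2\ii C$.

On $\v_\bbC$ write $2\Theta-J=\sum_p\ii p\,\Pi_p$, where $\Pi_p$ are the spectral projections and $p\in\{\pm c_a,\pm p_a\}$. Define $N_p\ge0$ on $\z_\bbC$ by $\ip{N_pw}{w'}=\ip{\Pi_pBw}{Bw'}$. On $\p^\perp\cap\v_a$ we have $\Pi_{\pm p_a}=\frac12(1\pm\ii\,e\bullet)$. So $\v_a$ contributes
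\[
\tfrac12t_a(1-\pi)\ \text{ to }N_{\pm c_a},\qquad \tfrac12t_a(\pi\mp\ii K_a)\ \text{ to }N_{\pm p_a}.
\]
If $c_b=p_a$, the two contributions have orthogonal images. In all cases,
\[
F(x)=xG-\sum_p\frac{N_p}{x-p},\qquad \sum_pN_p=t.
\]

\begin{lemma}\label{le:spec}
Let $X$ be generic. The space $\n'=\z_\bbC\oplus\bigoplus_p\im\Pi_pB$ is invariant under $H$ and $T$, and they commute on its orthogonal complement. The characteristic polynomial of $H|_{\n'}$ is $x\chi(x)$. Taking the $\z$-component identifies its $x$-eigenspace with $\ker F(x)$.

If eigenvectors $Y,Y'\in\n'$ for eigenvalues $x\neq y$ have $\z$-components $w,w'$, then
\begin{equation}\label{eq:T1}
g(TY,Y')=xy\ip{Gw}{w'}+\frac29\sum_p\frac{p^2\ip{N_p\pi w}{w'}}{(x-p)(y-p)}.
\end{equation}
If moreover $w\in\h_\bbC$ and $Gw=w$, then
\begin{equation}\label{eq:T2}
g(TY,Y')=\tfrac19E(x,y)\ip w{w'},\qquad E(x,y)=2t+7xy-2x^2-2y^2.
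\end{equation}
\end{lemma}

\begin{proof}
The complement of $\n'$ is $J$-invariant and lies in $\p^\perp_\bbC\cap\ker B^*$. There $C=-\frac32J$ and $T=-2J^2$. The characteristic polynomial is obtained by taking the Schur complement. The eigenvalue equation for $Y=w+u$ reads
\[
(x-p)\Pi_pu=\ii\Pi_pBw,\qquad B^*u=\ii xw.
\]
For $x=p$ it gives $p\ip{Gw}w=\sum_{p'\ne p}\ip{N_{p'}w}{w}/(p-p')$. For small $t$ this forces $w=0$, and then $Y=0$. So for generic $t_a$ no $p$ is a root of $\chi$, and the equation reduces to $F(x)w=0$. Substitution into \eqref{eq:T} gives \eqref{eq:T1}. Then \eqref{eq:T2} follows from $F(x)w=F(y)w'=0$ and
\[
\frac{p^2}{(x-p)(y-p)}=1+\frac1{y-x}\Bigl(\frac{x^2}{x-p}-\frac{y^2}{y-p}\Bigr).\qedhere
\]
\end{proof}

We have $HX=TX=0$ and $F(0)=-\ii\sum t_aK_a/p_a$. By Theorem~\ref{th:K}, for generic $t_a$ the number $0$ is a simple root of $\chi$ if $n$ is even, and is not a root if $n$ is odd. For a simple root $x\neq0$, let $w_x$ span $\ker F(x)$.

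Call two distinct roots \emph{coupled} if $T$ has a nonzero matrix entry between their eigenspaces for generic $X$. The operator $\operatorname{ad}C$ acts on the $(x,y)$-block of an endomorphism by $\ii(x-y)/2$. Since $\tr R\ne0$ generically, Theorem~\ref{th:exist} and Lemma~\ref{le:C0} give \eqref{eq:P} with
\begin{equation}\label{eq:freq}
\cF=\{0\}\cup\{x-y\mid x,y\in\Omega\text{ coupled}\}.
\end{equation}
It remains to find the coupled pairs and the coincidences among their differences.

\subsection{Monodromy}
By $\mathrm{Spin}(\z)$-equivariance we may fix $e$ and let $G$ vary in its $\mathrm{SO}(\z)$-conjugacy class. The parameters $G$, $V_a/\|V_a\|$, $t_a$ form a Zariski dense subset of an irreducible complex variety. Call a point of this variety \emph{regular} if $H$ has the maximal number of distinct eigenvalues there. The eigenvalues and spectral projections continue analytically over the connected regular locus. Let $\Gamma$ be the resulting monodromy group on $\Omega$.

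The group $\Gamma$ commutes with $x\mapsto-x$ and preserves the coupled pairs. Coupling may be established at a single regular point. Moreover, $\Gamma$ preserves the \emph{relations}, by which we mean odd functions $m\colon\Omega\to\bbR$ with $\sum m(x)x\equiv0$. We shall use the count
\begin{equation}\label{eq:count}
|D(\Delta)|=1+\lfloor|\Delta|^2/2\rfloor\quad\text{if $\Delta=-\Delta$ supports no nonzero relation.}
\end{equation}

A \emph{reflection} is a permutation $(x,y)(-x,-y)$ with $y\ne\pm x$, or $(x,-x)$. A \emph{class} is an orbit in $\Omega\setminus\{0\}$ of the group generated by the reflections in $\Gamma$. On a class $\Delta\ne-\Delta$ these reflections generate all permutations. On a class $\Delta=-\Delta$ they generate at least all signed permutations with an even number of sign changes. In both cases the roots outside $\pm\Delta$ stay fixed. Subtracting from a relation its image under a reflection shows that \emph{relations are constant on classes}. In particular, they vanish on classes with $\Delta=-\Delta$.

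\section{Scalar metrics on the center}\label{se:scalar}

Let $G=1$ and $r\ge2$. On $\h_\bbC$ we have
\[
F(x)=\phi_0(x)+\ii\sum_a\beta_a(x)K_a,\qquad\beta_a(x)=\frac{t_ap_a}{x^2-p_a^2}.
\]
For even $n$, let $w_0$ span $\ker F(0)\cap\h_\bbC$.

\subsection{Diagonal families}
Since $\mathrm{Spin}(\h)$ acts on each $\v_a$, we can conjugate the $K_a$ independently by $\mathrm{SO}(\h)$. Choose generic $K_a$ and move them into one Cartan subalgebra. Letting only the $t_a$ vary gives a \emph{diagonal family}.

Index the common eigenlines by $j=\pm1,\dots,\pm\lfloor(n-1)/2\rfloor$, together with $j=0$ if $n$ is even. Let $\kappa_{aj}$ be the eigenvalue of $-\ii K_a$ on line $j$, and call $\kappa_j=(\kappa_{aj})_a$ its \emph{weight}. Then $\kappa_{-j}=-\kappa_j$. By Theorem~\ref{th:K} we may assume, for $j\ne0$, that $\kappa_{aj}\ne0$ and $p_1\kappa_{1j}\ne p_2\kappa_{2j}$. Let $\Omega_j$ be the zero set of $\phi_j=\phi_0-\sum_a\beta_a\kappa_{aj}$. It has at least $r+1\ge3$ elements.

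\begin{lemma}\label{le:diag}
In a diagonal family, $\Omega_e$ and the sets $\Omega_j$ for distinct weights are generically disjoint. The monodromy contains every permutation of any one $\Omega_j$ with $j\ne0$, extended oddly to $-\Omega_j$. It also contains every signed permutation of $\Omega_e$ and of $\Omega_0$. In each case the other roots stay fixed.
\end{lemma}

\begin{proof}
The nonzero elements of $\Omega_j$ describe the intersection of the hyperplane $\sum t_a\eta_a=1$ in $\bbC^r$ with the curve
\[
\eta_a(x)=\frac{x+b_a}{x(x^2-p_a^2)},\qquad b_a=p_a\kappa_{aj}.
\]
For $\Omega_e$ the curve is $\eta_a=1/(x^2-c_a^2)$. The curves for $e$ and $0$ are rational normal curves with parameter $x^2$. On them $1/\eta_1-1/\eta_2$ takes two different constant values, while on the other curves it is nonconstant.

Let $\eta,\eta'$ belong to nonzero weights, and suppose $\eta(x)=\eta'(y)$ along an algebraic correspondence. As $x\to\infty$,
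\[
1/\eta_a(x)=x^2-b_ax+b_a^2-p_a^2+O(1/x).
\]
Since $b_1'\ne b_2'$, also $y\to\infty$. After possibly replacing $(y,b')$ by $(-y,-b')$, we have $y=x+\delta+\delta'/x+\cdots$. Comparing coefficients gives $b'_a=b_a+2\delta$ and $3\delta^2+2\delta'+3\delta b_a=0$ for all $a$. Since $b_1\ne b_2$, we get $\delta=0$, then $b'=b$ and $y=x$. Thus these curves are birationally parametrized, are not lines, and are distinct unless the weights agree up to sign.

A general hyperplane section of an irreducible curve has full symmetric monodromy \cite[Ch.~III, \S1]{ACGH}. By biduality, distinct curves that are not lines have distinct dual hypersurfaces. So a loop around a general tangent hyperplane of one curve gives a transposition for that curve alone. Its conjugates give the asserted permutations. Loops around general hyperplanes through the point $x^2=0$ of the curve $e$ or $0$ supply the sign changes.
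\end{proof}

Call $i,j\neq0$ \emph{adjacent} if $\kappa_i-\kappa_j$ has at least two nonzero entries. Here $j=-i$ is allowed only for even $n$.

\begin{lemma}\label{le:adj}
Suppose that a diagonal family contains regular points, and that $i,j$ are adjacent. Then some subgroup of $\Gamma$ is transitive on $\Omega_i\cup\Omega_j$ and fixes the roots outside $\pm(\Omega_i\cup\Omega_j)$. Moreover, $\Omega_i\cup\Omega_j$ lies in one class, unless $\kappa_j=-\kappa_i$ and this weight has an odd number of entries $\pm1$.
\end{lemma}

\begin{proof}
Write $\phi_j-\phi_i=\beta+\beta'$, where $\beta=\beta_a(\kappa_{ai}-\kappa_{aj})\ne0$ and $\beta'\neq0$ collects the other terms. Rotate $K_a$ by the subgroup $\mathrm{SU}(2)$ acting on the lines $i,j$ and their conjugates. If $j=-i$, use instead the subgroup $\mathrm{SO}(3)$ acting on the lines $i,0,-i$. Turning the axis of $K_a$ through an angle $\theta$ replaces the factor $\phi_i\phi_j$ of $\det F$ by
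\[
\phi_i\phi_j+s\beta\beta',\qquad s=\sin^2(\theta/2).
\]
Write $\phi_j=f_j/q_j$ in lowest terms, with
\[
q_j=\prod_b(x^2-p_b^2)\Big/\prod_{|\kappa_{bj}|=1}(x+p_b\kappa_{bj}).
\]
The polynomial $f=q_iq_j\beta\beta'$ has smaller degree than $f_if_j$. Its roots are unchanged by a common rescaling of the $t_b$, whereas every root of $f_if_j$ moves. So $f_if_j+sf$ is irreducible for generic $t_b$. This proves the first claim.

Suppose that $\Omega_i,\Omega_j$ lie in different classes. Then they are blocks for the monodromy of $f_if_j/f$. By L\"uroth's theorem, $\deg f_i=\deg f_j$ and $f_if_j/f$ is a rational function of degree two in $f_i/f_j$. Since $\deg f<2\deg f_i$, this means
\[
f=(f_i-f_j)(\alpha f_i-\alpha'f_j)
\]
with constants $\alpha,\alpha'$. If $q_i=q_j$, then $\alpha\phi_i-\alpha'\phi_j$ is an even function. Hence $\alpha=\alpha'$ and $\beta\beta'=\alpha(\beta+\beta')^2$, which is impossible at the pole $p_a$.

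So $q_i\ne q_j$. Now $f_i-f_j$ is $x(q_i-q_j)$ plus a term linear in the $t_b$. It divides $f$ for every generic rescaling, so the two summands are proportional. Evaluation at $x=0$ gives $q_i(0)\kappa_i=q_j(0)\kappa_j$. As $q_i\ne q_j$ have equal degree, both weights have maximum norm $1$. Thus $\kappa_j=-\kappa_i$ and $q_j(0)=-q_i(0)$. This is the excluded case.
\end{proof}

\begin{lemma}\label{le:classes}
Suppose that $\v$ is not of type $(7,16)$ or $(8,32)$. Then some diagonal family has distinct weights, so $\chi$ generically has simple roots. The set $\Omega'$ is empty or a single class, with these possible exceptions.
\begin{itemize}
\item For $n=3$ and for type $(7,24)$, we have $\Omega'=\Omega_+\sqcup-\Omega_+$ with $\Omega_+$ contained in one class.
\item For type $(6,16)$, each of $\Omega_1\cup\Omega_{-1}$ and $\Omega_2\cup\Omega_{-2}$ is contained in one class.
\end{itemize}
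\end{lemma}

\begin{proof}
We combine Theorem~\ref{th:K} with Lemmas~\ref{le:diag} and~\ref{le:adj}. For $n\le5$ and $n\ge10$ every $K_a$ has simple spectrum. Then all $i,j$ with $j\ne\pm i$ are adjacent. For $n=4$, the indices $\pm1$ are adjacent and no entry is $\pm1$. This settles these dimensions.

For $n=9$, each $K_a$ is annihilated by at most one pair of roots of $\mathfrak{so}(8)$. Using the Weyl group, choose different pairs for $K_1$ and $K_2$. The weights are then distinct. Each of the eight indices is adjacent to at least four others, so the adjacency graph is connected.

For $n=6$, the equality $\kappa_{a1}=\pm\kappa_{a2}$ occurs only if $\v_a$ is irreducible. The sign is at our disposal, so we can make the weights distinct. In type $(6,16)$, apply Lemma~\ref{le:adj} to $(j,-j)$. Otherwise $\kappa_1-\kappa_2$ and $\kappa_1+\kappa_2$ have at least three nonzero entries in total. So, after relabeling, $\Omega_1\cup\Omega_2$ lies in one class. The subgroup belonging to $(1,-1)$ fixes $\Omega_2$ and hence preserves this class. The class therefore contains $\Omega_{-1}$ and is all of $\Omega'$.

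For $n=7,8$, identify the Cartan subalgebra with that of $\mathfrak{so}(6)\cong\mathfrak{su}(4)$. Let $I_a\subset\{1,2,3,4\}$ be the set of positions of the non-repeated diagonal entries of $K_a$. Then $|I_a|=1$ if $\v_a$ is irreducible, $|I_a|=2$ if $\v_a$ has type $(7,16)$, and $|I_a|=4$ otherwise. The Weyl group moves $I_a$ arbitrarily. The root $(\alpha\beta)$ of $\mathfrak{su}(4)$ is nonzero on $K_a$ exactly when $\{\alpha,\beta\}$ meets $I_a$. It gives adjacencies when it meets two of the $I_a$.

If $\sum|I_a|\ge4$, let the $I_a$ cover $\{1,2,3,4\}$. The weights are distinct, and the roots giving adjacencies generate the Weyl group $S_4$. This group is transitive on the six nonzero indices. If $\sum|I_a|=3$, let the $I_a$ partition $\{1,2,3\}$. The weights are again distinct, and we obtain $S_3$, which has two opposite orbits. For $n=8$ the pairs $(j,-j)$ join these orbits, since no entry is $\pm1$. For $n=7$ this is type $(7,24)$. The case $\sum|I_a|=2$ was excluded.
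\end{proof}

In type $(7,16)$ we have $\h=\bbR^2\oplus\bbH$. Here $K_1=\pm K_2$ on $\bbR^2$, and $K_1,K_2$ act on $\bbH$ by left multiplication with unit imaginary quaternions \cite[proof of Proposition 6.2]{J2}. So $\bbH$ always contributes double roots. The diagonal family with $I_1\ne I_2$ has no further repetitions, so its generic point is regular. By Lemmas~\ref{le:diag} and~\ref{le:adj}, each of the sets $\Omega_+$ and $\Delta$ of Theorem~\ref{th:main2} lies in one class.

\subsection{Proof of Theorem \ref{th:main2}(2)}
By \eqref{eq:T1}, any two roots in $\Omega_e$ are coupled, and none of them is coupled with a root in $\Omega_\h$. If $x\in\Omega'$, then $x$ and $-x$ are not coupled. Indeed, their kernels are eigenspaces of $\ii\sum\beta_a(x)K_a$ for opposite nonzero eigenvalues, and \eqref{eq:T2} applies.

We also need an elementary fact. Let $w\in\bbC^3$ be an eigenvector, for a nonzero eigenvalue, of the cross product with $\xi\in\bbR^3$. Then $w^\perp=\operatorname{span}(\bar w,\xi)$ contains only one real line and one isotropic line. Consequently, for a second such pair $(w',\xi')$,
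\begin{equation}\label{eq:axis}
\xi,\xi'\text{ independent}\quad\Longrightarrow\quad\ip w{\xi'}\ne0\ \text{ and }\ \ip w{w'}\ne0.
\end{equation}
This applies in $f^\perp\subset\bbH$ for any $f\neq0$. Each eigenspace of left multiplication by an imaginary quaternion $I\neq0$ contains one line orthogonal to $f$, and the corresponding axis is $If$. Note also that $\beta_1/\beta_2$ is an injective function of $x^2$.

\smallskip
\emph{All types except $(8,32)$.}
By the preceding subsection, every relation vanishes outside $\pm\Omega_+$ and is constant on $\Omega_+$. Where $\Omega_+$ is not defined there is no nonzero relation.

We claim that $E(x,y)\not\equiv0$ for distinct $x,y\in\Omega_\h$. Suppose otherwise, with $y\ne0$. If $x\in\{0,-y\}$, then $y^2$ is a constant multiple of $t$, although $\Gamma$ moves $y^2$. In the other cases some reflection fixes $x$ and moves $y$ to $y'\ne y$. This gives $7x=2y+2y'$, which is not one of the possible relations. So by \eqref{eq:T2}, two roots in $\Omega_\h$ are coupled exactly when their kernels are generically not orthogonal.

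In the diagonal family, the roots in one $\Omega_j$ have the same kernel. Hence all pairs in $\Omega_0$ are coupled. By monodromy, so are all pairs $x,y$ in one class of $\Omega'$ with $y\ne\pm x$. For $x\in\Omega_j$ and $y\in\Omega_0$, with $j\neq0$, use the $\mathrm{SO}(3)$-rotation from Lemma~\ref{le:adj}. The axis belonging to $x$ has the form $\beta(x)\xi_1+\beta'(x)\xi_2$, and $\beta/\beta'$ is nonconstant. Since $x$ moves and $y$ does not, \eqref{eq:axis} shows that they are coupled.

Three situations remain.
\begin{itemize}
\item In type $(6,16)$, the same rotation shows that the $w_x$ with $x\in\Omega_j\cup\Omega_{-j}$ generically span at least three dimensions. As $\dim\h=5$, the spans for $j=1,2$ are not orthogonal. By monodromy, all mixed pairs are coupled.
\item For $n=3$ and for type $(7,24)$, the $K_a$ commute with an orthogonal complex structure. This is clear for $n=3$. For $n=7$, view each irreducible summand as the module $\bbC^4$ of $\mathrm{Spin}(6)=\mathrm{SU}(4)$. There $K(S)$ is invariant under the stabilizer $\mathrm{SU}(3)$ of $S$. So it commutes with the complex structure $K(S')$ whenever $S'$ is Hermitian orthogonal to $S$. Take $S'$ orthogonal to the three components of $V$. The kernels for $\Omega_+$ are pairwise non-orthogonal, so they lie in one eigenspace of the complex structure. Those for $-\Omega_+$ lie in the other. Hence $\Omega_+$ is not coupled with $-\Omega_+$.
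\item In type $(7,16)$, the sets $\Omega_+$, $-\Omega_+$, $\Delta$ belong to mutually orthogonal subspaces, so they are not coupled with each other.
\end{itemize}
This determines $\cF$. In the difference of a coupled pair, the coefficients of the elements of $\Omega_+$ sum to zero. So the possible relation causes no coincidence between such differences. The degrees now follow from \eqref{eq:count} and $|D(\Omega_+)|=1+|\Omega_+|(|\Omega_+|-1)$. In the general case one uses $|\Omega'|=\ell$ for odd $n$, and $|\Omega'|=\ell-2r-1$ for even $n$.

\smallskip
\emph{Type $(8,32)$.}
Here $r=2$, and $K_a$ is $\tau_a$ times a complex structure on a hyperplane of $\h$, with $\tau_a$ nonconstant. Adjoin a unit vector $f$, and extend these structures to equally oriented orthogonal complex structures $I_1,I_2$ on $\h\oplus\bbR f$. By the normal form for a pair of points in $\mathrm{SO}(8)/\mathrm U(4)$, this space splits as $\bbH\oplus\bbH$. On the $l$th summand, $I_1,I_2$ are left multiplications by unit imaginary quaternions at an angle $\theta_l$.

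Write $f=f_1+f_2$, $b_a=\tau_a\beta_a$, and $I(x)=b_1I_1+b_2I_2$. Then $F|_\h$ is the compression of $\phi_0+\ii I$ to $f^\perp$. Cramer's rule gives
\begin{equation}\label{eq:psi}
\det F|_\h=\phi_0\psi_1\psi_2\psi_3,\qquad\psi_l=\phi_0^2-b_1^2-b_2^2-2b_1b_2\cos\theta_l,
\end{equation}
where $\cos\theta_3=\|f_2\|^2\cos\theta_1+\|f_1\|^2\cos\theta_2$. The parameters $t_a,\tau_a,\cos\theta_l$ are independent. Let $\Delta_l$ be the set of the ten zeros of $\psi_l$.

Each $\phi_0\psi_l$ is the determinant already treated for $n=4$, $r=2$. Varying $\cos\theta_l$ alone permutes $\Delta_l$ transitively and leaves all other roots constant. By averaging, the $\Delta_l$-part of a relation is itself a relation. It vanishes by the case $n=4$, and so does the remaining part. Likewise $E(x,y)\not\equiv0$: either the pair occurs for $n=4$, or one root can be moved while the other root and $t$ stay fixed.

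For $l=1,2$ and $x\in\Delta_l$, the vector $w_x$ lies in the $l$th summand and is orthogonal to $f_l$. For $y\in\Delta_3\cup\Omega_0$ we have
\[
w_y=(\phi_0(y)-\ii I(y))\bigl(f_1/\psi_1(y)+f_2/\psi_2(y)\bigr).
\]
So $\Delta_1$ is not coupled with $\Delta_2$. By \eqref{eq:axis}, a root $x\in\Delta_l$ with $l\le2$ is coupled with every $y\neq\pm x$ in $\Delta_l\cup\Delta_3\cup\Omega_0$.

For $x\in\Delta_3$ we may take $w_x=(\phi_0(x)-\ii I(x))f'$, where $f'=f_1/\|f_1\|^2-f_2/\|f_2\|^2$. Here $\|I(x)f'\|=|\phi_0(x)|\,\|f'\|$. If $x,y\in\Delta_3$ and $y\ne\pm x$, the strict Cauchy--Schwarz inequality gives $\ip{w_x}{w_y}\ne0$. If $x\in\Delta_3$ and $y\in\Omega_0$, then $\ip{w_x}{w_y}$ is a nonzero multiple of
\[
(\cos\theta_1-\cos\theta_2)\bigl(b_1(y)^2-b_2(y)^2\bigr)\bigl(b_1(x)b_2(y)-b_2(x)b_1(y)\bigr),
\]
which is generically nonzero. Finally, the $w_y$ with $y\in\Omega_0$ become parallel as $\theta_1,\theta_2\to0$, so these roots are mutually coupled. This gives the stated $\cF$, and $k=591-100$. \qed

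\section{Nonscalar metrics on the center}

Let $\rho\ge1$ and $r\geq1$. Write $F_1,\chi_1$ for $F,\chi$ with $G$ replaced by $1$. Let $\Omega_f$ be the set of roots of $\chi_1$ of multiplicity $m>\rho$. Since $\ker F_1(x)\cap\ker(G-1)\subset\ker F(x)$, such a root is a root of $\chi$ of multiplicity at least $m-\rho$. We call these roots \emph{fixed}, and the other nonzero roots \emph{moving}.

For $r=1$, the multiplicities of $\chi_1$ are those of Theorem~\ref{th:K}(3). For $r\ge2$, they were found in Section~\ref{se:scalar}. Thus $m\le3$, and $m\ge2$ requires $n\ge6$. Moreover, $\Omega_f\ne\emptyset$ exactly in the cases tabulated in Theorem~\ref{th:main2}(1).

\subsection{The monodromy of the moving roots}
We start from the subfamily $Ge=e$, in which again $\Omega=\Omega_e\cup\Omega_\h$. Choose generic points of this subfamily along a sequence with
\begin{equation}\label{eq:regime}
t_r\to0,\qquad t_a/t_{a+1}\to0\quad(a<r),\qquad t_r^2/t_1\to0.
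\end{equation}
Put $u=x^2$. The roots in $\Omega_e$ solve $\epsilon(u)=1$, where $\epsilon(u)=\sum t_b/(u-c_b^2)$. Hence they satisfy $u-c_b^2\sim t_b$ for $b=1,\dots,r$.

For a subspace $\h'\subset\h$, the compression of $H$ to $\p^\perp\oplus\h'$ differs by $O(\sqrt t)$ from its value at $t=0$. The equation $\ip{F(x)w}w=0$, together with $0\le\pi N_{\pm p_a}\pi\le t_a$, shows that the squares of its eigenvalues satisfy
\begin{equation}\label{eq:cluster}
u\to0\qquad\text{or}\qquad 0\le u-p_a^2=O(t_a)\ \text{ for some }a.
\end{equation}
If $c_b=p_a$, then $t_a/t_b\to0$. So $\Omega_e$ and $\Omega_\h$ are disjoint in all cases.

\begin{lemma}\label{le:simple}
At a generic point with $Ge=e$, the fixed roots have multiplicity exactly $m-\rho$ and the moving roots are simple. In particular, the point is regular. Moreover, $Gw_x\ne w_x$ for every moving $x\in\Omega_\h$.
\end{lemma}

\begin{proof}
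Fix generic $t_a,K_a$ and rotate $G$ by $\mathrm{SO}(\h)$. Rotation in the plane of two orthonormal eigenvectors has the form $G_0+\delta f_\theta f_\theta^{\mathsf T}$, where $f_\theta$ runs through a circle. Hence
\[
\chi=A_0+A_1\cos2\theta+A_2\sin2\theta,\qquad\deg A_1,\deg A_2<\deg A_0.
\]
A root $x(\theta)$ that stays multiple satisfies $\chi=\partial_\theta\chi=0$. It is therefore a zero of the nonzero polynomial $A_0^2-A_1^2-A_2^2$, and so it is constant. These rotations span $\mathfrak{so}(\h)$. Thus a generically multiple root $x$ is independent of the rotation.

Let $L=\ker F(x)$ for such a root. Differentiation gives $\ip{[\xi,G]w}{w'}=0$ for all $w,w'\in L$ and $\xi\in\mathfrak{so}(\h)$. Equivalently,
\[
v\wedge Gw=Gv\wedge w\qquad(w\in L,\ v\in\bar L).
\]
If $w\in\bar L$, take $v=w$. Otherwise take two vectors $v$ that are independent modulo $w$. In both cases $Gw\in\bbC w$. So $G$ is a scalar $\gamma$ on $L$.

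Thus $L$ is the intersection of $\ker(G-\gamma)$ with one of the finitely many kernels belonging to the scalar operator $\gamma$ in place of $G$. These kernels have dimension at most $3$, and $n\ge6$ because $\dim L\geq2$. A generic rotation puts the eigenspaces of $G|_\h$ in general position with respect to them. If $\gamma\ne1$, then $\ker(G-\gamma)$ has codimension at least $n/2-1\ge2$ in $\h$, which gives $\dim L\le1$. Hence $\gamma=1$.

Finally, for a root $x$ of $\chi_1$ of multiplicity $m$ belonging to $\h$, general position gives $\dim(\ker F_1(x)\cap\ker(G-1))=\max(m-\rho,0)$. All assertions follow.
\end{proof}

\begin{lemma}\label{le:pencil}
At a point sufficiently far along \eqref{eq:regime}, let $h\in\h$ be a unit vector with $Gh=\gamma h$ and $\gamma\ne1$. Let $\Delta_h$ consist of $\Omega_e$ and the moving roots with $\ip{w_x}h\ne0$. The monodromy of the complex rotations of $G$ in $\operatorname{span}(e,h)$ fixes all other roots. It induces the full symmetric group on $\Delta_h/\pm$. It contains an element that is a $4$-cycle $(x,y,-x,-y)$, possibly multiplied by one sign change of another root.
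\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a rational function.}
Let $H'$ be the compression of $H$ to $\p^\perp\oplus(\h\cap h^\perp)$. Its spectral measure at the real vector $Bh$ is symmetric, so
\[
g((x-H')^{-1}Bh,Bh)=x\,\nu(x^2),\qquad\nu(u)=\sum_j\frac{\nu_j}{u-u_j},\quad\nu_j>0,\quad\sum_j\nu_j=t.
\]
The $u_j$ satisfy \eqref{eq:cluster}. The spectral projections of the clusters vary by $O(\sqrt t)$. Hence the total weight near $p_a^2$ is $(\sqrt{t_a}+O(t))^2\sim t_a$, and the weight near $0$ is $O(t^2)$.

Rotate $G$ through $\theta$ and put $s=\sin^2\theta$. The Schur complement of $F$ on $\operatorname{span}(e,h)$ is $x(G-\operatorname{diag}(\epsilon,\nu))$. Its determinant yields
\[
\frac{\chi}{\chi|_{s=0}}=1+s(1-\gamma^{-1})\Psi(u),\qquad\Psi=\frac{\gamma(\epsilon-\nu)}{(1-\epsilon)(\gamma-\nu)}.
\]
At $s=0$ we have $\ip{F(x)^{-1}h}h=1/(x(\gamma-\nu))$. So the solutions of $\nu=\gamma$ are the squares of the elements of $\Delta_h\setminus\Omega_e$.

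At a solution of $\epsilon=1$ we have $\nu\to0$. Hence $\Psi$ has a simple pole there, with residue $\sim t_b$. At a solution of $\nu=\gamma$, \eqref{eq:cluster} gives $\epsilon\to0$, or $|\epsilon|\to\infty$ if the solution is near $p_a^2=c_b^2$. Hence $\Psi$ has a simple pole there, with residue
\[
\frac{\gamma(\epsilon-\gamma)}{(1-\epsilon)(-\nu')}<0.
\]
We call these the positive and the negative poles. There are no others. Moreover, $\Psi=O(u^{-2})$ at infinity, and
\begin{equation}\label{eq:limit}
\frac\Psi t\longrightarrow\Psi_\infty=\frac1{u-c_r^2}-\frac1{u-9c_r^2}
\end{equation}
locally uniformly on the Riemann sphere outside $\mathcal Q=\{0\}\cup\{c_a^2,9c_a^2\}_a$.

\emph{Step 2: $\infty$ is a double zero of $\Psi$, and all other zeros are simple.}
By \eqref{eq:limit}, the order at $\infty$ is exactly two and the other zeros approach $\mathcal Q$. By the argument principle, a small disc about a point of $\mathcal Q$ containing $m$ poles contains at most $m$ zeros. It suffices to find $m-1$ distinct zeros of odd order in it.

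There is such a zero between any two consecutive negative poles. If the disc contains both kinds of pole, its center is $c_b^2=p_a^2$, and the single positive pole lies to the right of the negative ones. In that case $\Psi(c_b^2-t_b)\to-\frac12$, while $\Psi\to+\infty$ just left of the first negative pole. This gives the one additional zero required.

\emph{Step 3: $\Psi$ is not a composition of rational functions of degrees $\geq2$.}
Suppose $\Psi=\hat\Psi\circ\varphi$ with $\varphi(\infty)=\infty$. By Step 2, $\hat\Psi$ has a simple zero at $\infty$ and $\varphi$ has a double pole there. The partial fraction expansion of $\hat\Psi$ gives $\Psi=g_1+g_2+\cdots$, where each $1/g_l$ is an affine function of $\varphi$. The $g_l$ divide the partial fractions of $\Psi$ among themselves, and the residues of each $g_l$ sum to zero.

Let $g_1$ contain the positive pole near $c_r^2$. By \eqref{eq:limit} and the signs found in Step 1, all other residues away from $9c_r^2$ have total absolute value $o(t)$. Therefore $g_1/t\to\Psi_\infty$.

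Write $g_2=\alpha/(t/g_1-\delta)$ with real $\alpha,\delta$. The numbers $\delta$ are bounded, since otherwise Hurwitz's theorem would give poles of $g_2$ near $\infty$. Along a subsequence, $\alpha$ has constant sign and
\[
g_2/\alpha\longrightarrow(\Psi_\infty^{-1}-\delta_\infty)^{-1}=\frac{-8c_r^2}{(u-q)(u-q')},\qquad q+q'=10c_r^2.
\]
Again by Hurwitz's theorem, $q,q'\in\mathcal Q$. Hence $q,q'\ge c_r^2$. Near such points $g_2$ has only negative poles. So the limit has at most simple poles there, and its residues cannot have opposite signs. But it has either a double pole or two opposite nonzero residues, a contradiction.

\emph{Step 4: conclusion.}
By Step 3 and L\"uroth's theorem, the monodromy group of $\Psi$ is primitive. By Step 2 it contains a transposition, so it is the full symmetric group. As $s\to\infty$, four roots satisfy $x^4\sim\mathrm{const}\cdot s$. The loop around $s=\infty$ permutes them cyclically. It changes one further sign if $\Psi(0)=0$, and fixes everything else.

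The variable $\exp(2\ii\theta)$ gives a double cover of the $s$-line branched at $s=0$, where the roots are unbranched. So all these permutations are realized by loops of rotations.
\end{proof}

\subsection{Proof of Theorem \ref{th:main2}(1)}
Let $h$ run through an orthonormal eigenbasis of $\im(G-1)$. By Lemma~\ref{le:simple}, the sets $\Delta_h$ cover the moving roots, and each contains $\Omega_e$. So the rotations of $G$ generate a group $\Gamma_0$ that fixes $\Omega_f$ pointwise and induces the full symmetric group on the moving roots modulo sign. The square of the element in Lemma~\ref{le:pencil} changes exactly two signs.

If there are at least three pairs of moving roots, $\Gamma_0$ therefore contains all even sign changes. If there are two pairs, it contains the $4$-cycle itself. In both cases every relation vanishes on the moving roots. Moreover, $\Gamma_0$ is transitive on the moving roots, and on their unordered pairs $\{x,y\}$ with $y\ne\pm x$. It thus suffices to exhibit one coupled pair of each kind.

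\emph{Pairs of moving roots.}
At a point with $Ge=e$, any two roots in $\Omega_e$ are coupled by \eqref{eq:T1}. This settles the pairs $\{x,-x\}$, and all pairs if $r\ge2$.

Let $r=1$ and $c=c_1$. Choose $G$ with $\pi G^{-1}e\ne0$, and let $t\to0$. For the root $x\to c$ we can normalize $w\to G^{-1}e$. For the roots $y\to-3c$, the equation $B^*u'=\ii yw'$ shows that the limits of the normalized kernel vectors $w'$ span $G^{-1}\im N_{-3c}$. This space is not orthogonal to $e$, because
\[
\ip{N_{-3c}G^{-1}e}{G^{-1}e}=\tfrac12t\|\pi G^{-1}e\|^2>0.
\]
Choose $w'$ whose limit is not orthogonal to $e$. Its root $y$ is moving, since the kernels of fixed roots lie in $\h_\bbC$. From $F(y)w'=0$ we get $N_{-3c}w'/(y+3c)=-3cGw'+o(1)$. Now \eqref{eq:T1} gives
\[
g(TY,Y')=-\tfrac92c^2\ip e{w'}+o(1)\ne0.
\]

\emph{The root $0$.}
Let $n$ be even, and take $0\ne Y\in\ker H$ with $\z$-component in $\h_\bbC$. Its $\v$-component $U$ is nonzero and lies in $\p^\perp_\bbC\cap\ker B^*$. So $TY=-2J^2U$ is nonzero and has zero $\z$-component. By Lemma~\ref{le:spec}, $TY\notin\ker H$. Hence $0$ is coupled with some nonzero root. By the next paragraph this root is not fixed, so $0$ is coupled with every moving root.

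\emph{Fixed roots, $r=1$.}
Here $\Omega_f=\Omega_\kappa\cup-\Omega_\kappa$. For $x\in\Omega_\kappa$, the kernel of $F(x)$ is $\ker(\ii K_1+\kappa)\cap\ker(G-1)$. On this space $F(y)$ is a scalar that vanishes only for $y\in\Omega_\kappa$. By \eqref{eq:T2}, $x$ is not coupled with any root outside $\Omega_\kappa$.

Two distinct elements of $\Omega_\kappa$ tend to distinct elements of $\{0,\pm3c\}$ as $t\to0$. So $E(x,y)\not\equiv0$, and they are coupled. If $\kappa=1$, then $|\Omega_\kappa|=2$. Otherwise $\Omega_\kappa$ consists of three nonzero numbers with sum zero, and these have six distinct nonzero differences. With $m$ the multiplicity of $\kappa$ and $j=|\Omega_\kappa|$, we obtain
\[
k=1+\bigl\lfloor\tfrac12\bigl(d-2j(m-\rho)\bigr)^2\bigr\rfloor+j(j-1).
\]
This gives the rows of the table with $r=1$.

\emph{Fixed roots, $r=2$.}
Here $\v$ has type $(7,16)$, $\h=\bbR^2\oplus\bbH$, and $G=1+\delta ff^{\mathsf T}$. Let $f_\bbH\ne0$ be the $\bbH$-component of $f$, and put $I=\beta_1K_1+\beta_2K_2$ on $\bbH$. For a fixed root $x$, the vector $w_x$ lies in $\bbH\otimes\bbC$ and is orthogonal to $f_\bbH$. For a moving root $y$ we have $w_y=F_1(y)^{-1}f$. Its $\bbH$-component is a nonzero multiple of $(\phi_0(y)-\ii I(y))f_\bbH$.

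By \eqref{eq:axis}, $\ip{w_x}{w_y}\ne0$ for every fixed $x$ and every root $y\ne\pm x$. Also $E(x,y)\not\equiv0$. For fixed $y$ this was shown in Section~\ref{se:scalar}, and a moving $y$ varies with $G$ while $x$ and $t$ do not. So the only uncoupled pairs are $\{x,-x\}$ with $x\in\Omega_f$. There is no nonzero relation on $\Omega_f$ by Section~\ref{se:scalar}. As $d=22$, we get $k=243-6=237$.

In all other cases $\Omega_f=\emptyset$. Then all roots are simple, all pairs are coupled, and there is no nonzero relation. By \eqref{eq:freq} and \eqref{eq:count}, $\cF=D(\Omega)$ and $k=1+\lfloor d^2/2\rfloor$. \qed

\end{document}
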